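# Products of Jets and Log Canonical Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nilpotent structure of the jet schemes of log canonical complete intersections. Their components form a basis of a finitely generated commutative ring, in which the fundamental cycle of the $m$-th jet scheme is the $(m+1)$-st power of the fundamental cycle of the variety. For cones over Calabi–Yau hypersurfaces, this yields a closed formula for all multiplicities in terms of a mirror map. We also prove a sharp quadratic bound, independent of the degrees of the equations, for the Noether exponent of the jet ideals. Finally, we show that the differential ideal of an arbitrary complete intersection is radical if and only if the singularities are rational.

*Keywords:* jet schemes, arc spaces, differential ideals, log canonical singularities, mirror maps

*MSC:* 14E18, 12H05, 14B05, 14J33

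## 1. Introduction

Differentiating polynomial equations creates nilpotents, and effective methods for algebraic differential equations have to control them. Let $I$ be an ideal of $\mathbb C[x_1,\dots,x_n]$, and let $I^{(m)}$ be generated by the derivatives of order at most $m$ of its elements. This ideal defines the $m$-th jet scheme of $X=V(I)$. There are three basic questions about its scheme structure.

1. What are the multiplicities of its components?
2. For which $e$ does the inclusion
$$\Bigl(\sqrt{I^{(m)}}\Bigr)^{e}\subset I^{(m)}\tag{1.1}$$
hold?
3. When is the differential ideal $[I]=\bigcup_m I^{(m)}$ radical?

The last two belong to the study of exponents of differential ideals, begun by Kolchin [Ko1] and Levi [Le] and proposed for further investigation by Ritt [Ri, Appendix].

If $X$ is a complete intersection with rational singularities, there are no nilpotents, by a theorem of Mustaţă [Mu1]. The next class is that of log canonical complete intersections. Their jet schemes are still complete intersections ([EM], see also [DMO]), but they are not reduced. The best understood example is $I=(x_1\cdots x_n)$. Goward and Smith [GoS] found the components, and Yuen [Yu] showed that the multiplicities are multinomial coefficients. Pogudin [Po] identified the local rings with cohomology rings of flag varieties and deduced optimal exponents for products of ideals.

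Here we treat the first two questions for all log canonical complete intersections, and the third for all complete intersections.

For the first question, we multiply two components of jet schemes by placing them at two points of a line and letting the points collide. This gives a finitely generated commutative ring with nonnegative integer structure constants (Section 3). In this ring
$$[\,m\text{-th jet scheme of }X\,]=[X]^{m+1}$$
(Theorem 4.1). Yuen's formula becomes the multinomial theorem.

We compute the ring and its basis for cones over Calabi–Yau hypersurfaces in weighted projective spaces (Theorem 5.1). For example, the multiplicities of the $m$-th jet scheme of the cone over a smooth plane cubic are the first $\lfloor (m+1)/3\rfloor+1$ coefficients of
$$(1+2Q+5Q^2+32Q^3+\cdots)^{m+1}.$$
The series in parentheses is the open mirror map of [GRZ, Yo], a generating function of Gromov–Witten invariants.

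For the second question, we prove that in codimension $c$ the inclusion (1.1) holds with
$$e=c\binom{m+1}{2}+1,$$
and that this is sharp for all $c$ and $m$ (Theorem 4.2). For comparison, the effective Nullstellensatz [Kl] gives an exponent that is exponential in $m$ and depends on the degrees.

For the third question, we prove that the arc scheme of a local complete intersection is reduced if and only if its singularities are rational (Theorem 6.1). The strongest earlier converse to Mustaţă's theorem that we know of is due to Sebag [Se], who showed that reducedness implies normality.

Several ideas come from other subjects. The families of colliding jets are the factorization spaces of Beilinson and Drinfeld [BD], and specialization in such families is also used for Coulomb branches [BFN]. Rings with a basis indexed by log canonical places, degenerating to Stanley–Reisner rings, are built by counting curves in [GHK, GS, KY, KWY], and we borrow their notation $\vartheta$. We do not prove a general comparison with those rings. Moving a general curve against a logarithmic volume form is standard in that theory. The duality argument in Section 4 is in the spirit of [LT].

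## 2. Preliminaries

### 2.1. Differential algebra

We work over $\mathbb C$. The algebra of differential polynomials $\mathbb C\{x_1,\dots,x_n\}$ is the polynomial ring in the variables $x_i^{(j)}$, $j\geqslant0$, with the derivation $x_i^{(j)}\mapsto x_i^{(j+1)}$. Substitute $x_i(t)=\sum_jx_i^{(j)}t^j/j!$ into a polynomial $f$. The coefficient of $t^j$ in the result is $f^{(j)}/j!$. Hence $I^{(m)}$ defines the $m$-th jet scheme of $V(I)$, and $[I]$ defines its arc scheme.

### 2.2. Jet schemes

Let $Y$ be a smooth affine variety of dimension $n$, and let $X\subset Y$ be defined by a nonzero proper ideal $I$. We denote the log canonical threshold of $(Y,X)$ by $c$.

It is convenient to index jets by their length. We write $X[N]$ for the scheme of morphisms $\operatorname{Spec}\mathbb C[t]/(t^N)\to X$, so that $X[m+1]$ is the $m$-th jet scheme. The scheme $X[0]$ is a point, and $X[\infty]$ is the arc scheme. We use two theorems of Mustaţă.

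**Theorem 2.1.**

(a) [Mu2] *The number $c$ is the minimum of $\operatorname{codim}(X[N],Y[N])/N$ over all $N\geqslant 1$.*

(b) [Mu1] *An integral local complete intersection has rational singularities if and only if all its jet schemes are irreducible. In this case they are also reduced.*

We call $X$ a *log canonical complete intersection* if $I$ can be generated by $c$ elements. By (a), $X[N]$ is then cut out of $Y[N]$ by a regular sequence of length $cN$. For a hypersurface, the condition says that the pair $(Y,X)$ is log canonical. For a normal complete intersection, it says that $X$ has log canonical singularities [EM].

### 2.3. Contact loci

Fix a projective log resolution $\pi\colon\widetilde Y\to Y$ of $I$ that is an isomorphism over $Y\setminus X$. Write
$$I\mathcal O_{\widetilde Y}=\mathcal O\Bigl(-\sum r_iE_i\Bigr),\qquad K_{\widetilde Y/Y}=\sum(a_i-1)E_i,$$
with all $r_i>0$. Then $c=\min a_i/r_i$. After blowing up strata, we may assume that every intersection of the $E_i$ is connected.

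Let $\Delta$ be the simplicial complex whose faces are the sets $\sigma$ such that $\bigcap_{i\in\sigma}E_i\neq\varnothing$ and $a_i=cr_i$ for all $i\in\sigma$. Let $\Delta(\mathbb Z)$ be the set of nonnegative integer vectors $\nu=(\nu_i)$ whose support is a face. Put $|\nu|=\sum r_i\nu_i$. We denote by $\operatorname{Cont}^\nu$ the set of arcs on $\widetilde Y$ having contact order $\nu_i$ with each $E_i$.

**Lemma 2.2.** *The components of $X[N]$ of codimension $cN$ in $Y[N]$ are indexed by the $\nu\in\Delta(\mathbb Z)$ with $|\nu|=N$. The preimage of the component $C_\nu$ in $Y[\infty]$ is the closure of $\pi(\operatorname{Cont}^\nu)$.*

*Proof.* By [ELM, Th. 2.1], the set of arcs of order exactly $N$ along $I$ is the disjoint union of the sets $\pi(\operatorname{Cont}^\nu)$ with $|\nu|=N$. The nonempty ones are irreducible constructible cylinders of codimension $\sum a_i\nu_i$. This number is at least $cN$, with equality exactly when $\nu\in\Delta(\mathbb Z)$. Arcs of order greater than $N$ have codimension at least $c(N+1)$ by Theorem 2.1(a). ∎

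**Remark 2.3.** The order and the leading coefficient of a rational function along an arc are determined by a finite truncation of the arc, provided its numerator and denominator have finite order. Let $M$ be large, and let $\gamma$ be an arc, over any field, whose truncation is the generic point of the preimage of $C_\nu$ in $Y[M]$. It follows that $\gamma$ lifts to an arc in $\operatorname{Cont}^\nu$ centered at the generic point of the stratum. Moreover, the leading coefficients of a fixed system of local coordinates on $\widetilde Y$, adapted to the $E_i$, are algebraically independent along this lift.

## 3. Products of jets

In this section $X$ is arbitrary. Let $\Theta_N$ be the free abelian group on the components of $X[N]$ of codimension $cN$, and put
$$\Theta(X)=\bigoplus_{N\geqslant0}\Theta_N .$$
It has the basis $\vartheta_\nu=[C_\nu]$, $\nu\in\Delta(\mathbb Z)$.

Given $N_1,\dots,N_s$ with sum $N$, let $\mathcal X(N_1,\dots,N_s)\to\mathbb A^s$ be the scheme whose $R$-points over $(z_1,\dots,z_s)\in R^s$ are the morphisms
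$$\operatorname{Spec}R[t]\Big/\prod_i(t-z_i)^{N_i}\longrightarrow X .$$
By the Chinese remainder theorem, it is a product of such schemes wherever the $z_i$ split into groups with distinct values. In particular, each fiber is a product of jet schemes of total length $N$. So each fiber has dimension at most $e:=(n-c)N$.

**Definition 3.1.** For components $C_i\subset X[N_i]$ of codimension $cN_i$, let $V(C_1,\dots,C_s)$ be the closure in $\mathcal X(N_1,\dots,N_s)$ of
$$C_1\times\cdots\times C_s\times\{z_i\text{ pairwise distinct}\}.$$
The product $[C_1][C_2]\in\Theta_{N_1+N_2}$ is the intersection cycle of $V(C_1,C_2)$ with $\{z_1=z_2=0\}$.

The construction is invariant under translations of $t$. So we may set $z_1=0$ and $z_2=z$, and the product is the cycle of the fiber over $z=0$ of a flat family over $\mathbb A^1$. Its coefficients are therefore nonnegative integers.

**Proposition 3.2.** *This product makes $\Theta(X)$ a graded commutative associative ring with unity $\vartheta_0$.*

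*Proof.* Commutativity and the statement about $\vartheta_0$ are clear. Let $V=V(C_1,C_2,C_3)$. It has dimension $e+3$, and its fibers have dimension at most $e$. So it meets the preimage of every linear subspace of $\mathbb A^3$ properly, and every component of such an intersection dominates the subspace.

The cycle $V\cdot\{z_1=z_2\}$ can therefore be computed over $z_1=z_2\neq z_3$, where the family is a product. If $[C_1][C_2]=\sum m_C[C]$, we obtain
$$V\cdot\{z_1=z_2\}=\sum m_C\,V(C,C_3).$$
By functoriality of Gysin maps [Fu, Th. 6.5],
$$([C_1][C_2])[C_3]=V\cdot\{z_1=z_2=z_3=0\}.$$
This is an equality of cycles, because the fiber has dimension at most $e$. The right-hand side is symmetric in $C_1,C_2,C_3$. ∎

The morphism $\pi$ is the blow-up of an ideal $\mathfrak a$ whose zero set is $X$. Write $\mathfrak a\mathcal O_{\widetilde Y}=\mathcal O(-\sum b_iE_i)$ and $\phi(\nu)=\sum b_i\nu_i$. We set $\vartheta_\nu=0$ for $\nu\notin\Delta(\mathbb Z)$.

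**Theorem 3.3.** *For $\nu,\nu'\in\Delta(\mathbb Z)$,*
$$\vartheta_\nu\vartheta_{\nu'}=\vartheta_{\nu+\nu'}+\sum_{\phi(\lambda)>\phi(\nu)+\phi(\nu')}m_\lambda\vartheta_\lambda,\qquad m_\lambda\in\mathbb Z_{\geqslant0}.$$
*Consequently, the associated graded ring of $\Theta(X)$ with respect to $\phi$ is the Stanley–Reisner ring of $\Delta$. The ring $\Theta(X)$ is reduced, and it is generated by the elements corresponding to the vertices of $\Delta$.*

*Proof.* Assume that $\nu,\nu'\ne0$, and take $M$ large. Let $V$ be the preimage of the one-parameter family $V(C_\nu,C_{\nu'})$ in the scheme of morphisms
$$\operatorname{Spec}\mathbb C[t]/(t^M(t-z)^M)\to Y.$$
Truncation is smooth with irreducible fibers, so $V$ is integral.

Suppose that $\vartheta_\lambda$ occurs in the product. Let $O$ be the completed local ring of $V$ at the generic point of the preimage of $C_\lambda$. The coefficient of $\vartheta_\lambda$ is the length of $O/(z)$. The ring $O$ is reduced, and its minimal primes lie over the generic point of $V$.

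Since $Y$ is smooth, the tautological morphism lifts to $\gamma\colon\operatorname{Spec}O[[t]]\to Y$. By Remark 2.3, over each minimal prime of $O$, the expansions of $\gamma$ at $t=0$ and $t=z$ have contact vectors $\nu$ and $\nu'$. Hence
$$\gamma^*\mathfrak a\subset(P),\qquad P=t^{\phi(\nu)}(t-z)^{\phi(\nu')}.$$
The reduction of $\gamma$ modulo the maximal ideal of $O$ has order $\phi(\lambda)$ along $\mathfrak a$. So $\phi(\lambda)\geqslant\phi(\nu)+\phi(\nu')$, and equality implies $\gamma^*\mathfrak a=(P)$.

Assume that equality holds. Then $\gamma$ lifts to a morphism $\widetilde\gamma$ to $\widetilde Y$. The Weierstrass polynomial of $\widetilde\gamma^*E_i$ divides $P$, so it equals $t^{\nu_i}(t-z)^{\nu'_i}$ over each minimal prime. Since $O$ is reduced,
$$\widetilde\gamma^*E_i=\bigl(t^{\nu_i}(t-z)^{\nu_i'}\bigr)\quad\text{for all }i.\tag{3.1}$$
Thus $\lambda=\nu+\nu'$.

Conversely, let $\nu+\nu'\in\Delta(\mathbb Z)$. Let $\widetilde V$ be the scheme of morphisms $\operatorname{Spec}\mathbb C[t]/(t^M(t-z)^M)\to\widetilde Y$ satisfying (3.1). In local coordinates on $\widetilde Y$, it is open in a family of linear subspaces, so it is smooth over $\mathbb A^1$. Its fibers over $z\neq0$ map to $V$, and hence all of $\widetilde V$ does. Its fiber over $0$ dominates $C_{\nu+\nu'}$. Therefore $\vartheta_{\nu+\nu'}$ occurs in the product.

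For $\lambda=\nu+\nu'$, the morphism $\widetilde\gamma$ factors the identity of $O$ as $O\to\widetilde O\to O$, where $\widetilde O$ is a completed local ring of $\widetilde V$. So $O/(z)$ embeds in the regular local ring $\widetilde O/(z)$, and its length is one.

The remaining statements follow because each $\Theta_N$ has finite rank and Stanley–Reisner rings are reduced. ∎

## 4. Structure of the jet schemes of log canonical complete intersections

In this section $X$ is a log canonical complete intersection. All components of $X[N]$ then have codimension $cN$, so the fundamental cycle of $X[N]$ belongs to $\Theta_N$.

**Theorem 4.1.** *In $\Theta(X)$, we have $\bigl[X[N]\bigr]=[X]^N$. In other words, the multiplicity of $X[N]$ along $C_\nu$ is the coefficient of $\vartheta_\nu$ in $[X]^N$.*

*Proof.* The scheme $\mathcal X(N_1,N_2)$ is defined by $c(N_1+N_2)$ equations in the corresponding scheme for $Y$, which is smooth over $\mathbb A^2$. All its fibers have this codimension, so it is flat over $\mathbb A^2$. Its cycle is the closure of the cycle of $X[N_1]\times X[N_2]\times\{z_1\neq z_2\}$. By flatness, intersecting this cycle with $z_1=z_2=0$ gives the cycle of the fiber. Hence
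$$\bigl[X[N_1]\bigr]\bigl[X[N_2]\bigr]=\bigl[X[N_1+N_2]\bigr].\qquad∎$$

For $I=(x_1\cdots x_n)$, the components are the linear spaces $\{\operatorname{ord}x_i\geqslant\lambda_i\}$. Their families are families of linear spaces, so $\vartheta_\lambda\vartheta_{\lambda'}=\vartheta_{\lambda+\lambda'}$. Thus $\Theta(X)$ is a polynomial ring and $[X]$ is the sum of its variables. This recovers the formula of [Yu].

**Theorem 4.2.** *Let $J$ be the ideal of $X[N]$ in $Y[N]$. Then*
$$\bigl(\sqrt J\bigr)^{c\binom N2+1}\subset J .$$
*For all positive integers $c$ and $N$, there is an $X$ for which the exponent cannot be lowered.*

*Proof.* By [Po, Th. 4.1], one of the generic local rings of $V(x_1\cdots x_N)[N]$ is the coinvariant algebra of the symmetric group $S_N$. This algebra is generated in degree one and has top degree $\binom N2$. The product of $c$ copies of this hypersurface proves the second claim.

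For the first claim, note that $J$ has no embedded primes. So it suffices to work at the generic point of a component $C=C_\nu$.

Replace the generators $f_1,\dots,f_c$ of $I$ by general linear combinations. By Bertini's theorem,
$$\operatorname{div}\pi^*f_l=\sum r_iE_i+H_l,$$
where $\sum E_i+\sum H_l$ has simple normal crossings and no $H_l$ contains a stratum of $\sum E_i$. Shrink $Y$ so that it has étale coordinates $x_1,\dots,x_n$, and put
$$f=f_1\cdots f_c,\qquad\Omega=dx_1\wedge\cdots\wedge dx_n/f .$$
Since $a_i\geqslant cr_i$, the form $\pi^*\Omega$ has at most logarithmic poles. It generates the sheaf of logarithmic $n$-forms at the generic point of the stratum of $\nu$.

Take $M$ large, and let $S$ be the completed local ring of $Y[M]$ at the generic point of the preimage of $C$. Write $S=K[[\xi_1,\dots,\xi_D]]$, where $D=cN$ and $K\supset\mathbb C$ is a coefficient field. Let $\mathfrak m$ be its maximal ideal. We must show that $\mathfrak m^{c\binom N2+1}\subset JS$.

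Lift the universal jet to an arc $\Gamma\in Y(S[[t]])$, and let $\gamma_0\in Y(K[[t]])$ be its reduction. By Weierstrass preparation, $f_l(\Gamma)$ is a unit times a monic polynomial $P_l$ of degree $N$. Let $e_1,\dots,e_D$ be the nonleading coefficients of $P_1,\dots,P_c$. They generate $JS$, so $S$ is finite and flat over $B=K[[e_1,\dots,e_D]]$.

Let $\zeta_1=1$, let $\zeta_2,\dots,\zeta_D$ be independent variables, and let $L$ be the algebraic closure of $K(\zeta_2,\dots,\zeta_D)$. Put $z_i=\zeta_is$, and divide the $z_i$ into $c$ groups of size $N$. Embed $B$ in $L[[s]]$ by sending $P_l$ to the monic polynomial whose roots are the $l$-th group. For a suitable $\ell$, this embedding has $[S:B]$ extensions
$$\sigma\colon S\to O:=L[[s^{1/\ell}]].$$

**Lemma 4.3.** *For every such $\sigma$ and every $j$, we have $\operatorname{ord}_s\sigma(\xi_j)\geqslant1$.*

*Proof.* Let $\rho=\min_j\operatorname{ord}_s\sigma(\xi_j)$, and assume that $\rho<1$. In coordinates,
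$$\gamma:=\sigma(\Gamma)=\gamma_0+s^\rho\gamma_1+\cdots .$$
Here $\gamma_1$ is a vector field along $\gamma_0$. It is not tangent to $C$, because the $\xi_j$ vanish on $C$. Also, $f(\gamma)$ is a unit times $P=\prod_{i=1}^D(t-z_i)$.

Let $\widetilde\gamma_0$ be the lift of $\gamma_0$ to $\widetilde Y$. At its center, choose coordinates $y_1,\dots,y_n$ consisting of equations of the $E_i$ through that point and of units. The leading coefficients $u_j$ of $y_j(\widetilde\gamma_0)$ are algebraically independent by Remark 2.3. So there are $\mathbb C$-derivations $\delta_1,\dots,\delta_n$ of $L$ that annihilate all $\zeta_i$ and satisfy
$$\delta_ju_j=u_j,\qquad\delta_ju_i=0\quad(i\neq j).$$
Extend them coefficientwise to $O[[t]]$. Then each $\delta_j\gamma$ is a vector field along $\gamma$. Define
$$G=\Omega(\delta_1\gamma,\dots,\delta_n\gamma),$$
and let $G_j$ be the same expression with $\delta_j\gamma$ replaced by $\partial_s\gamma$. Both $PG$ and $s^{1-\rho}PG_j$ belong to $O[[t]]$.

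We claim that, at $t=z_i$, the function $G$ is regular and $G_j$ has at most a simple pole with residue in $O$.

Let $F$ be the fraction field of $O$. Expand $\gamma$ in $F[[t-z_i]]$ and lift this arc to $\widetilde Y$. Since $\pi$ is proper, its center extends to an $O$-point of $\widetilde Y$. Near that point, write
$$\pi^*\Omega=h\,\frac{dv_1}{v_1}\wedge\cdots\wedge\frac{dv_n}{v_n},$$
with $h$ regular and each $v_k$ either a unit or the equation of a boundary component. Along the lifted arc, $v_k=(t-z_i)^{m_k}(\beta_k+\cdots)$ with $\beta_k\in F^*$. Since $\delta_jz_i=0$, the function $\delta_jv_k/v_k$ is regular at $z_i$, and its value $\delta_j\beta_k/\beta_k$ lies in $O$. The function $\partial_sv_k/v_k$ has at most a simple pole, with residue $-m_k\zeta_i\in O$. The value of $h$ also lies in $O$. This proves the claim.

It follows that $G\in O[[t]]$. Its reduction is a unit times $\det\bigl(\delta_jy_k(\widetilde\gamma_0)/y_k(\widetilde\gamma_0)\bigr)$, which is a unit by the choice of the $\delta_j$. So $G$ is a unit.

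By Cramer's rule,
$$s^{1-\rho}\partial_s\gamma=\sum_jb_j\,\delta_j\gamma,\qquad b_j=s^{1-\rho}G_j/G .$$
Weierstrass division of $Pb_j$ by $P$ and the claim give
$$b_j=h_j+s^{1-\rho}\sum_i\frac{R_{ij}}{t-z_i},\qquad h_j\in O[[t]],\quad R_{ij}\in O .$$
Multiply the expression for $s^{1-\rho}\partial_s\gamma$ by $P$ and reduce modulo the maximal ideal of $O$. Since $\rho<1$, the polar terms disappear. After cancelling $t^D$, we obtain
$$\rho\gamma_1=\sum_j\overline h_j\,\delta_j\gamma_0,\qquad\overline h_j\in L[[t]].$$
The right-hand side is the image of a logarithmic vector field along $\widetilde\gamma_0$. Such a field is tangent to $\operatorname{Cont}^\nu$, which is smooth and maps to $C$. Hence $\gamma_1$ is tangent to $C$, a contradiction. ∎

We now finish the proof of the theorem. Let $\mathrm{Jac}=\det(\partial e_i/\partial\xi_j)$. The $K$-derivations
$$\partial_{z_i}=s^{-1}\partial_{\zeta_i}\quad(i\geqslant2),\qquad\partial_{z_1}=\partial_s-s^{-1}\sum_{i\geqslant2}\zeta_i\partial_{\zeta_i}$$
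lower the order in $s$ by at most one. By the chain rule,
$$\det(\partial\sigma(e_i)/\partial z_j)=\sigma(\mathrm{Jac})\cdot\det(\partial\sigma(\xi_i)/\partial z_j).$$
The left-hand side is, up to sign, a product of $c$ Vandermonde determinants, so it has order $c\binom N2$. The last factor lies in $O$ by Lemma 4.3. Therefore
$$\operatorname{ord}_s\sigma(\mathrm{Jac})\leqslant c\binom N2 .$$

By duality for finite flat complete intersections [SS], the map $h\mapsto\operatorname{Tr}_{S/B}(h/\mathrm{Jac})$ takes values in $B$ and generates the $S$-module $\operatorname{Hom}_B(S,B)$. So an element $g\in S$ lies in $JS$ if and only if $\operatorname{Tr}(gh/\mathrm{Jac})$ lies in the maximal ideal of $B$ for all $h\in S$.

Let $g\in\mathfrak m^{c\binom N2+1}$. The image of this trace in $O$ is $\sum_\sigma\sigma(gh/\mathrm{Jac})$. Every summand has positive order by Lemma 4.3. Hence $g\in JS$. ∎

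## 5. Structure of the jet schemes of Calabi–Yau cones

Let $n\geqslant3$, let $w_1,\dots,w_n$ be positive integers with greatest common divisor one, and put $d=w_1+\dots+w_n$. We write $\lambda\cdot x=(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n)$.

Let $f$ be a weighted homogeneous polynomial of degree $d$ whose only critical point is the origin. Then $X=V(f)\subset\mathbb A^n$ is normal and irreducible, and no $x_i$ divides $f$. Examples include the simple elliptic hypersurface singularities and the cone over any smooth quintic threefold.

For $k,r\geqslant0$, let $C_{k,r}\subset X[dk+r]$ be the closure of the set of truncations of the arcs
$$t^k\cdot u(t),\qquad u(0)\neq0,\quad\operatorname{ord}f(u)\geqslant r .$$
It is irreducible, because $X\setminus\{0\}$ is smooth and irreducible. Put
$$g(q)=\sum_{k\geqslant1}\frac{(dk-1)!}{\prod_i(w_ik)!}\,q^k,\qquad Q=q\,e^{dg(q)},$$
and define $\Phi$ by $\Phi(Q)=e^{g(q)}$.

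**Theorem 5.1.** *The components of $X[N]$ are the $C_{k,r}$ with $dk+r=N$. The multiplicity $\mu_{k,r}$ of $C_{k,r}$ is the coefficient of $Q^k$ in $\Phi(Q)^N$. Equivalently, for every $r\geqslant0$,*
$$\sum_{k\geqslant0}\mu_{k,r}q^k=e^{rg(q)}\sum_{k\geqslant0}\frac{(dk)!}{\prod_i(w_ik)!}\,q^k .$$

The proof uses four lemmas.

**Lemma 5.2.** *We have $c=1$, and the components of $X[N]$ are as stated.*

*Proof.* Stratify the arcs with $\operatorname{ord}f\geqslant N$ by $\kappa=\min_i\operatorname{ord}(x_i)/w_i$. Those with $\kappa\geqslant N/d$ form a linear space of codimension $\sum\lceil w_iN/d\rceil\geqslant N$. Equality holds exactly when $d$ divides $N$.

Fix $\kappa<N/d$, and put $\epsilon_i=\lceil w_i\kappa\rceil-w_i\kappa$. The arcs with this value of $\kappa$ form an open subset of a linear space of codimension $d\kappa+\sum\epsilon_i$. On this space $\operatorname{ord}f\geqslant\lceil d\kappa\rceil$.

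Since the critical point is isolated, each such arc satisfies $\operatorname{ord}\partial_jf=(d-w_j)\kappa$ for some $j$. Then $\lceil d\kappa\rceil=d\kappa+\epsilon_j$. Varying $x_j$ shows that the coefficients of $t^{\lceil d\kappa\rceil},\dots,t^{N-1}$ in $f(x)$ have independent differentials. So, near this arc, the stratum has codimension $N+\sum_{i\neq j}\epsilon_i$.

Suppose that this codimension is $N$. Some monomial of $f$ does not involve $x_j$, so $d\kappa\in\mathbb Z$ and $\epsilon_j=0$. Thus all $w_i\kappa$ are integers, and $\kappa\in\mathbb Z$. Finally, $X[N]$ is defined by $N$ equations, so it has no component of codimension greater than $N$. ∎

The next lemma is a form of the nonuniruledness of log Calabi–Yau varieties. A point over a field $L\supset\mathbb C$ is called *generic* if it lies over the generic point of the complex variety in question. Let $\mathcal E=\sum w_ix_i\partial_i$.

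**Lemma 5.3.** *Let $L\supset\mathbb C$ be algebraically closed, and let $y\in L[\tau]^n$ satisfy $f(y)\in L$.*

(a) *If $y(0)$ is a generic point of $\mathbb A^n$, then $y$ is constant.*

(b) *Suppose that $\deg y_i=w_ik$ with $k\geqslant1$, and that the vector $u$ of leading coefficients is a generic point of $X$. Then, at each point of $L$, the orders of vanishing of $y_1,\dots,y_n$ form an integer multiple of $(w_1,\dots,w_n)$.*

*Proof.* Let $\omega=dx_1\wedge\cdots\wedge dx_n/df$ be the relative volume form on the fibers of $f$. It is regular away from the origin. It is invariant under scaling, because $d=\sum w_i$. Below, the $\delta_j$ are arbitrary $\mathbb C$-derivations of $L$, acting on coefficients.

Suppose first that $f(y)\neq0$ and $y$ is not constant. After rescaling, $f(y)=1$. Then
$$G=\omega(y',\delta_1y,\dots,\delta_{n-2}y)$$
is a polynomial in $\tau$. Write $y=\tau^\kappa\cdot a$, where $\kappa>0$ and $a$ is a Puiseux series in $1/\tau$ with a finite limit $a_\infty\neq0$. By invariance,
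$$G=\kappa\tau^{-1}\,\omega_{a_\infty}(\mathcal E,\delta_1a_\infty,\dots,\delta_{n-2}a_\infty)+o(\tau^{-1}).$$
So $G=0$, and the displayed coefficient vanishes.

In case (a), the vectors $\delta y$ span the tangent space of $\{f=1\}$ over $L(\tau)$, since they do so at $\tau=0$. The vanishing of all $G$ then gives $y'=0$, which proves (a). In case (b), $\mathcal E$ and the vectors $\delta a_\infty$ span the tangent space of $X$ at $a_\infty$. So the displayed coefficient is nonzero for suitable $\delta_j$. Hence $f(y)=0$ in case (b).

In that case, consider the rational function
$$H=\omega(\mathcal E,y',\delta_1y,\dots,\delta_{n-3}y).$$
It is regular wherever $y\neq0$. Suppose that $y(\alpha)=0$. Replacing $\delta_j$ by $\delta_j+\delta_j(\alpha)\partial_\tau$ does not change $H$, and the new derivations annihilate $\tau-\alpha$. Write $y=(\tau-\alpha)^\kappa\cdot a$, where $a$ is a Puiseux series with a finite nonzero limit at $\alpha$. Then
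$$H=\omega_a(\mathcal E,a',\delta_1a,\dots,\delta_{n-3}a)=o\bigl((\tau-\alpha)^{-1}\bigr),$$
so $H$ has no pole at $\alpha$. In the same way, $H=o(\tau^{-1})$ at infinity. Thus $H=0$.

The vectors $\mathcal E$ and $\delta y$ span the tangent space of $X$ over $L(\tau)$, as one sees at infinity. So $y'$ is proportional to $\mathcal E(y)$, that is, $y_i'/(w_iy_i)$ does not depend on $i$. Taking residues and using $\gcd(w_i)=1$ proves (b). ∎

**Lemma 5.4.** *We have $\mu_{k,0}=(dk)!/\prod_i(w_ik)!$.*

*Proof.* Put $N=dk$ and write $x_i=\sum_jx_{ij}t^j$. At the generic point of $C_{k,0}$, the $x_{ij}$ with $j<w_ik$ are local parameters. The other $x_{ij}$ generate a coefficient field $K$. Give each local parameter $x_{ij}$ the weight $w_ik-j$, and give $K$ weight zero.

The coefficient of $t^l$ in $f(x)$ has no terms of weight less than $N-l$. Its part of weight $N-l$ is the coefficient of $t^l$ in $f(\overline x)$, where $\overline x_i=\sum_{j\leqslant w_ik}x_{ij}t^j$.

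A common zero over $\overline K$ of these $N$ parts gives a polynomial vector $y=\tau^k\cdot\overline x(1/\tau)$ with $y(0)$ generic and $f(y)$ constant. By Lemma 5.3(a), the only common zero is the origin. So these parts form a regular sequence and generate the initial ideal. The length is the product of their weights $N,\dots,1$ divided by the product of the weights of the parameters. ∎

Put $\eta=[C_{1,0}]$ and $\theta_r=[C_{0,r}]$. Then $\theta_0=1$ and $\theta_1=[X]$.

**Lemma 5.5.**

(a) $[C_{k,r}]=\eta^k\theta_r$.

(b) *For $p,p'\geqslant1$, the difference $\theta_p\theta_{p'}-\theta_{p+p'}$ is a linear combination of the $\eta^k\theta_{p+p'-dk}$ with $dk>\min(p,p')$.*

*Proof.* (a) Let $N=dk+r$. Consider the vectors $x=(t-z)\cdot y$, where $y_i$ is taken modulo $t^N(t-z)^{d-w_i}$ and $y\bmod t^N\in C_{k,r}$. The map $y\mapsto x$ is an embedding of vector bundles over the $z$-line. So these vectors form a closed trivial family with reduced fibers. Since $C_{k,r}$ is invariant under scaling by units of $\mathbb C[t]/(t^N)$, the fiber over $z\ne0$ is $C_{k,r}\times C_{1,0}$. The fiber over $0$ is $C_{k+1,r}$. Hence $\eta[C_{k,r}]=[C_{k+1,r}]$.

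(b) The coefficient of $\theta_{p+p'}$ is one, because $\mathcal X(p,p')$ is smooth over the base at jets lying in $X\setminus\{0\}$. Suppose that $C_{k,r}$ occurs, where $0<dk\leqslant\min(p,p')$ and $r=p+p'-dk\geqslant1$.

Choose a discrete valuation of the one-parameter family $V(C_{0,p},C_{0,p'})$ centered at the generic point of $C_{k,r}$. Extend it to an algebraically closed field, with absolute value $|\cdot|$ and residue field $L$. We obtain polynomials $x_i(t)$ with integral coefficients and an element $z$ with $0<|z|<1$, such that:

- $x(0)\neq0$, $x(z)\neq0$, and $t^p(t-z)^{p'}$ divides $f(x)$;
- the reduction of $x$ is $t^k\cdot u(t)$, where $u(0)$ is a generic point of $X$ and $\operatorname{ord}f(u)=r$.

Hence $x_i$ has exactly $w_ik$ roots in the open unit disc. The only roots of $f(x)$ in this disc are $0$ and $z$, with multiplicities $p$ and $p'$. From now on we consider only roots in this disc.

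Call a subset *balanced* if the numbers of roots of $x_1,\dots,x_n$ in it form an integer multiple of $(w_1,\dots,w_n)$. The whole disc is balanced. The $x_i$ have no common root, since such a root would be $0$ or $z$. So some point is not balanced.

Let $\rho$ be the largest distance between two roots for which some open disc of radius $\rho$ is unbalanced. Let $a$ be a root in such a disc, and choose $b$ with $|b|=\rho$. All open discs of larger radius are balanced. In particular, the closed disc $B=\{|t-a|\leqslant\rho\}$ contains $w_ik'$ roots of $x_i$, for some $1\leqslant k'\leqslant k$.

For a root $\alpha\notin B$, we have $a+b\tau-\alpha=(a-\alpha)(1+o(1))$, where $o(1)$ denotes a polynomial in $\tau$ with coefficients in the maximal ideal. The roots in the open disc of radius $|a-\alpha|$ around $\alpha$ all give the same leading factor, and this disc is balanced. Therefore, for some scalar $\lambda$, the vector $\lambda^{-1}\cdot x(a+b\tau)$ is integral and its reduction $y\in L[\tau]^n$ has the following properties:

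- $\deg y_i=w_ik'$, and the vector of leading coefficients is $u(0)$;
- at $\tau=0$, the orders of the $y_i$ do not form an integer multiple of $(w_1,\dots,w_n)$.

By Lemma 5.3(b), $f(y)$ is not constant. Its degree is the number of roots of $f(x)$ in $B$, so it is at least $\min(p,p')$. On the other hand, $f(u(0))=0$ gives $\deg f(y)<dk'\leqslant dk$. This is a contradiction. ∎

*Proof of Theorem 5.1.* By Lemma 5.5, $\Theta(X)$ is the polynomial ring $\mathbb Z[\theta_1,\eta]$. Put $q=\eta/\theta_1^d$. By homogeneity, $\theta_p=\theta_1^pF_p(q)$ with $F_p\in1+q\mathbb Z[q]$. Lemma 5.5(b) gives
$$F_pF_{p'}\equiv F_{p+p'}\pmod{q^{j+1}}\qquad\text{for }p,p'\geqslant dj .$$
So $p\mapsto\log F_p\bmod q^{j+1}$ is additive on the integers $p\geqslant dj$, and hence is linear there. These linear functions are compatible as $j$ varies. Thus there is a series $\ell\in q\mathbb Q[[q]]$ such that
$$F_p\equiv e^{-p\ell}\pmod{q^{\lfloor p/d\rfloor+1}}\qquad\text{for all }p\geqslant0 .$$

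By Theorem 4.1 and Lemma 5.5(a), $\theta_1^N=\sum_k\mu_{k,N-dk}\,\eta^k\theta_{N-dk}$. Dividing by $\theta_1^N$ and multiplying by $e^{N\ell}$, we obtain
$$e^{N\ell}\equiv\sum_{k\leqslant N/d}\mu_{k,N-dk}\,(qe^{d\ell})^k\pmod{q^{\lfloor N/d\rfloor+1}}.\tag{5.1}$$
Changing the variable in a residue gives
$$\mu_{k,r}=\operatorname{Res}\,\frac{e^{(dk+r)\ell}\,d(qe^{d\ell})}{(qe^{d\ell})^{k+1}}=[q^k]\;e^{r\ell}\,(1+d\,q\ell').$$
For $r=0$, Lemma 5.4 now shows that
$$1+d\,q\ell'=\sum_{k\geqslant0}\frac{(dk)!}{\prod_i(w_ik)!}\,q^k .$$
Hence $\ell=g$, and both formulas of the theorem follow. ∎

**Remark 5.6.** For the cone over a plane cubic, $\Phi=1+2Q+5Q^2+32Q^3+\cdots$. Its fifth jet scheme, for instance, has three components, of multiplicities $1$, $12$, and $90$. For the quintic, $\Phi=1+24Q+8748Q^2+\cdots$.

When all $w_i=1$, the main theorem of [Yo] (see [GRZ] for $n=3$) identifies $\Phi$, up to a monomial factor, with the proper Landau–Ginzburg potential of $(\mathbb P^{n-1},\{f=0\})$. So the multiplicities of these jet schemes are explicit polynomials in two-point relative Gromov–Witten invariants.

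## 6. Applications to differential algebra

The first result makes no assumption of log canonicity.

**Theorem 6.1.** *Let $X$ be a scheme of finite type over $\mathbb C$ that is locally a complete intersection. Then $X[\infty]$ is reduced if and only if $X$ has rational singularities.*

*Proof.* Sufficiency follows from Theorem 2.1(b) by passing to the limit.

For necessity, we may assume that $X$ is defined by a regular sequence $f_1,\dots,f_s$ in a smooth affine variety with étale coordinates $x_1,\dots,x_n$. Let
$$B_0=\mathcal O(X)\bigl[x_i^{(j)}\mid j\geqslant1\bigr],$$
graded by giving $x_i^{(j)}$ the weight $j$. The coordinate ring $A$ of $X[\infty]$ is the quotient of $B_0$ by all $f_l^{(j)}$ with $j\geqslant1$. Its part of weight zero is $\mathcal O(X)$, so $X$ is reduced. After a general linear change of coordinates, $h=\det(\partial f_l/\partial x_i)_{l,i\leqslant s}$ is a nonzerodivisor in $\mathcal O(X)$.

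List the $f_l^{(j)}$, $j\geqslant1$, as $F_1,F_2,\dots$ in order of nondecreasing $j$. Put $B_a=B_0/(F_1,\dots,F_a)$, and let $T_a\subset B_a$ be the graded ideal of elements annihilated by a power of $h$. We have
$$f_l^{(j)}=\sum_i\frac{\partial f_l}{\partial x_i}\,x_i^{(j)}+(\text{terms of lower order}).$$
So the $F_a$ are part of a system of free generators of $B_0[1/h]$ over $\mathcal O(X)[1/h]$. In particular, $F_{a+1}$ is a nonzerodivisor in $B_a[1/h]$.

Assume that $T_a\neq0$, and let $\tau$ be a nonzero homogeneous element of $T_a$ of the least weight $w$. Suppose that $\tau=F_{a+1}\tau'$ with $\tau'\in B_a$ homogeneous. Then $\tau'$ vanishes in $B_a[1/h]$. So $\tau'$ is a nonzero element of $T_a$ of weight less than $w$, which is impossible. Thus $\tau$ remains nonzero in $B_{a+1}$.

By induction, every $T_b$ with $b\geqslant a$ has a nonzero element of weight at most $w$. For large $b$, the rings $B_b$ and $A$ coincide in weights at most $w$. Hence $h$ is a zerodivisor in $A$.

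On the other hand, by Kolchin's theorem [Ko2, Ch. IV, Prop. 10], the arc space of each irreducible component of $X$ is irreducible. So $h$ lies in no minimal prime of $A$. Since $A$ is reduced, $h$ is not a zerodivisor. We conclude that all $T_a$ are zero.

The ring $B_{s(N-1)}$ is a polynomial ring over $\mathcal O(X[N])$. So the jets centered in the smooth open set $\{h\neq0\}$ are dense in every $X[N]$. In particular, all components of $X[2]$ have dimension $2\dim X$.

If the singular locus of $X$ had codimension one, its preimage in $X[2]$ would have dimension at least $2\dim X$. This contradicts density. Therefore $X$ is normal. Each connected component of $X$ is thus integral and has irreducible jet schemes. By Theorem 2.1(b), its singularities are rational. ∎

**Corollary 6.2.** *Let $f_1,\dots,f_s\in\mathbb C[x_1,\dots,x_n]$ be a regular sequence. The differential ideal $[f_1,\dots,f_s]$ is radical if and only if the scheme $V(f_1,\dots,f_s)$ has rational singularities. It is prime if and only if, in addition, this scheme is connected.*

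For example, $[x^a+y^b+z^e]$ is prime exactly when $1/a+1/b+1/e>1$. For $d\geqslant2$, the ideal $[x_1^d+\dots+x_n^d]$ is prime exactly when $d<n$.

When nilpotents are present, Theorem 4.2 bounds their exponents.

**Corollary 6.3.** *Let $I\subset\mathbb C[x_1,\dots,x_n]$ define a log canonical complete intersection of codimension $c$.*

(a) *The inclusion (1.1) holds with $e=c\binom{m+1}2+1$ for every $m$.*

(b) *There is a constant $C$, depending only on $I$, such that $g^{C(h+1)^2}\in[I]$ for every $g\in\sqrt{[I]}$ of order at most $h$.*

*Proof.* Part (a) is Theorem 4.2 with $N=m+1$.

For (b), Greenberg's theorem [Gr] gives an integer $a$ such that, for every $h$, each point of $X[a(h+1)]$ agrees modulo $t^{h+1}$ with an arc on $X$. So $g$ vanishes on $X[a(h+1)]$. Now apply (a) with $m+1=a(h+1)$. ∎

**Remark 6.4.** Theorems 4.1 and 4.2 use log canonicity in an essential way, and we make no claim about multiplicities or exponents beyond that class. Within it, we have computed the structure constants in closed form only for normal crossings and for the cones of Section 5.
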